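\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Sing}{\mathfrak{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{POINTS OF BOUNDED HEIGHT\\ ON SMOOTH TRILINEAR HYPERSURFACES:\\
A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
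\maketitle

\begin{abstract}
We give a short proof of Mignot's theorem that the conjecture of Batyrev and
Manin, with Peyre's constant, holds for smooth hypersurfaces of tridegree
$(1,1,1)$ in $\PP^n\times\PP^n\times\PP^n$. The pigeonhole principle yields a
Weyl inequality valid in boxes of every shape, so one application of the circle
method suffices. Neither the geometry of numbers nor the hyperbola theorem of
Blomer and Br\"udern is needed. The proof works for $n\ge 12$, where the
original required $n\ge 28$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V\subset\PP^n_\QQ\times\PP^n_\QQ\times\PP^n_\QQ$ be the hypersurface cut
out by a nonzero trilinear form
\[ F(\xx,\yy,\zz)=\sum_{0\le i,j,k\le n}c_{ijk}x_iy_jz_k, \]
whose coefficients we may take to be integers. Put $m=n+1$ and
$|\xx|=\max_i|x_i|$. A rational point represented by primitive vectors
$\xx,\yy,\zz\in\ZZ^m$ has anticanonical height $(|\xx||\yy||\zz|)^n$. For a
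Zariski open set $U\subset V$, let $\mathcal N_U(B)$ be the number of points of
$U(\QQ)$ of height at most $B$.

The partial derivatives of $F$ make up three vectors of bilinear forms,
\[ \BB(\xx,\yy)=\nabla_{\zz}F,\qquad \BB'(\xx,\zz)=\nabla_{\yy}F,\qquad
\BB''(\yy,\zz)=\nabla_{\xx}F. \]
Above a rational zero of $\BB$ in $\PP^n\times\PP^n$, the variety $V$ contains
a copy of $\PP^n$, which carries $\gg B^{1+1/n}$ points of height at most $B$.
We therefore work inside the open set
\[ U_0=\{\BB\ne\0,\ \BB'\ne\0,\ \BB''\ne\0\}\subset V. \]

\begin{thm}\label{main}
Suppose that $n\ge12$ and that $V$ is smooth. For every non-empty Zariski open
set $U\subset U_0$ and all $B\ge2$,
\[ \mathcal N_U(B)=C(V)B(\log B)^2+O(B\log B), \]
where $C(V)$ is the constant predicted by Peyre \cite{Pe}.
\end{thm}

Mignot \cite[Proposition 7.1]{M1} proved this for $n\ge28$, assuming also that
the zero sets of $\BB$, $\BB'$, $\BB''$ in $\CC^{2m}$ have dimension $m$. His
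open set is the part of $U_0$ where the forms $F(\xx,\cdot,\cdot)$,
$F(\cdot,\yy,\cdot)$, $F(\cdot,\cdot,\zz)$ have corank less than a certain
positive integer. His assumption makes these forms generically nondegenerate.
So that open set is non-empty, and Theorem~\ref{main} contains his result.

We keep the hypotheses of the theorem throughout. Let $W$ be the variety of
triples of nonzero vectors with $F=0$. We say that a point of $W$ lies in $U$ if
its image in $V$ does. As $V$ is smooth, $F$ has no critical point with
$\xx,\yy,\zz\ne\0$. As $V$ is also an ample divisor, it is geometrically
irreducible (cf.\ \cite[III.7.9]{Ha}), and so is $W$. Implied constants may
depend on $F$ and $U$. We write $e(t)=e^{2\pi it}$, and $\|\cdot\|$ for the
distance to the nearest integer, or integer vector, in the maximum norm.

Following Schindler (cf.\ \cite{S1}, \cite{S2}), Mignot first counts solutions
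in boxes with sides $P_1\le P_2\le P_3$. His Weyl inequality comes from a
version of Davenport's shrinking lemma, and it saves at most a fixed power of
$P_1$. Unbalanced boxes thus need two more arguments: a second circle method on
the fibres with $\xx$ fixed, and a lattice point count on those with
$(\xx,\yy)$ fixed. The three main terms are matched, and all three counts are
then fed into the theorem of Blomer and Br\"udern \cite{BB}. The extension to
toric varieties \cite{M2} also works fibre by fibre.

We avoid counting on fibres altogether. In Section~2 we prove a Weyl inequality
whose saving goes up to a power of the \emph{longest} side
(Proposition~\ref{weyl}). The idea is to cut the ranges of $\xx$ and $\yy$ into
short arithmetic progressions whose steps are powers of $2$, chosen according to
the frequency $\alpha$. This is the new point of the proof. Its ingredients are
of a familiar kind. In particular, Bernert \cite{Be} used the pigeonhole
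principle in place of the shrinking lemma for complete cubic sums, and gave an
elementary proof of that lemma; Lemma~\ref{pigeon} is in the same spirit.

The rest uses standard methods, and is proved in full. In Section~3 we apply the
circle method, with nested arcs as in Birch \cite{Bi} and smooth weights as in
Heath-Brown \cite{HB}. In Section~4 we add up dyadic boxes. (That a formula for
boxes alone determines the leading term is shown in much greater generality,
with a weaker error term, in \cite[\S2]{MSSW}.) In Section~5 we identify the
constant by the usual comparison of Leray and Tamagawa measures (cf.\
\cite[\S5]{Pe}, \cite[\S7]{M1}).

\section{First step}

The aim of this section is to bound our exponential sum away from fractions with
small denominator. All vectors that are counted or summed over have integer
coordinates.

\subsection{A rank estimate}

\begin{lemma}\label{rank}
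Uniformly for $\xx\ne\0$ and $L\ge1$,
\[ \card\{\yy : |\yy|\le L,\ \BB(\xx,\yy)=\0\}\ll L^{m-7}. \]
The same holds after any permutation of the roles of $\xx,\yy,\zz$.
\end{lemma}

\begin{proof}
Let $K=\{\yy:\BB(\xx,\yy)=\0\}$ and $K'=\{\zz:\BB'(\xx,\zz)=\0\}$ be the two
kernels in $\CC^m$ of the bilinear form $F(\xx,\cdot,\cdot)$. They have the same
dimension $r$. On $K\times K'$ we have $\xx\cdot\BB''(\yy,\zz)=F=0$, so there
the system $\BB''=\0$ reduces to $n$ bilinear equations. These define $n$
hyperplane sections of the Segre variety $\PP(K)\times\PP(K')$. If
$2r-2\ge n$, they have a common point, which gives a singular point of $V$.
Hence $r\le m/2$, and as $m\ge13$ we get $r\le m-7$. Finally, a vector of $K$ is
determined by a suitable set of $r$ of its coordinates.
\end{proof}

\subsection{Two elementary lemmas}

The first lemma replaces a long range by a short progression of any step $t$
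that fits inside it.

\begin{lemma}\label{pigeon}
Let $A$ be a real $m\times m$ matrix, let $\Delta>0$ and $L\ge1$, and let $t$ be
a positive integer with $tL\le R$. Then, with a constant depending only on $m$,
\[ \card\{\xx:|\xx|\le R,\ \|A\xx\|\le\Delta\}
\ll (R/L)^m\card\{\xx:|\xx|\le L,\ \|tA\xx\|\le2\Delta\}. \]
\end{lemma}

\begin{proof}
Cover the range $|\xx|\le R$ by $O((R/tL)^m)$ cubes of side $tL$, and sort the
integer points of each cube by their residue modulo $t$. This gives
$O((R/L)^m)$ classes. If a class contains a solution $\xx_0$, then every
solution in that class is $\xx_0+t\xx$ with $|\xx|\le L$ and
$\|tA\xx\|\le2\Delta$.
\end{proof}

The second lemma will provide a good step. It is a variant of the principle,
going back to Vinogradov, that a number with many multiples near integers is
very near a fraction.

\begin{lemma}\label{chain}
Let $\alpha\in\RR$, $D\ge1$ and $0<\eta<1/(3D)$. Suppose that for each
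$j\in\{0,\dots,h\}$ there is an integer $1\le q_j\le D$ with
$\|2^jq_j\alpha\|\le\eta$. Then $|\alpha-a/q_0|\le2^{-h}\eta$ for some integer
$a$.
\end{lemma}

\begin{proof}
Write $2^jq_j\alpha=a_j+\eta_j$ with $a_j\in\ZZ$ and $|\eta_j|\le\eta$. For
$j<h$, the integer
\[ q_ja_{j+1}-2q_{j+1}a_j=2q_{j+1}\eta_j-q_j\eta_{j+1} \]
has absolute value at most $3D\eta<1$, so it is zero. Thus the fraction
$a_j/(2^jq_j)$ does not depend on $j$. Taking $j=h$ shows that it lies within
$2^{-h}\eta$ of $\alpha$.
\end{proof}

\subsection{An inequality of Weyl type}

Let $\KK\subset\RR^{3m}$ be the compact set
$\frac14\le|\xx|,|\yy|,|\zz|\le2$. By a \emph{weight} we mean a smooth real
function $w$, supported in $\KK$, whose partial derivatives of orders
$0,\dots,40$ are bounded by $1$ in absolute value. All estimates are uniform in
$w$. Given $2\le P_1\le P_2\le P_3$, put $P=P_1P_2P_3$ and
\[ S(\alpha)=\sum_{\substack{\xx,\yy\\ \BB(\xx,\yy)\ne\0}}\sum_{\zz}
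w\Bigl(\frac{\xx}{P_1},\frac{\yy}{P_2},\frac{\zz}{P_3}\Bigr)
e(\alpha F(\xx,\yy,\zz)). \]
For $Q\ge1$, let $\MM(Q)$ be the set of $\alpha\in\RR/\ZZ$ lying within $Q/P$ of
a fraction with denominator at most $Q$. Its measure is $O(Q^3/P)$.

\begin{prop}\label{weyl}
If $1\le Q\le P_3$ and $\alpha\notin\MM(Q)$, then
$S(\alpha)\ll P^mQ^{-3-1/9}$.
\end{prop}

\begin{proof}
As $S(\alpha)\ll P^m$, we may assume that $Q$ is large. Put
\[ L=Q^{4/9},\qquad \Delta=Q^{1/10}/P_3. \]
We have $F=\BB(\xx,\yy)\cdot\zz$. If $\|\alpha B_k(\xx,\yy)\|>\Delta$ for some
$k$, then forty summations by parts in $z_k$ show that the sum over $\zz$ is
$\ll P_3^m(P_3\Delta)^{-40}=P_3^mQ^{-4}$. Hence
$S(\alpha)\ll P^mQ^{-4}+P_3^mM$, where $M$ counts the pairs $(\xx,\yy)$ with
\[ |\xx|\le2P_1,\quad|\yy|\le2P_2,\quad\BB(\xx,\yy)\ne\0,\quad
\|\alpha\BB(\xx,\yy)\|\le\Delta. \]
Since $L^7=Q^{3+1/9}$, it is enough to prove that
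\begin{equation}\label{goal} M\ll(P_1P_2)^mL^{-7}. \end{equation}

\emph{Choice of the steps.} For $i=1,2$, let $2^{h_i}$ be the largest power of
$2$ not exceeding $\max(1,2P_i/L)$, so that $2^{h_i}\ge P_i/L$. Put $h=h_1+h_2$,
$\eta=4\Delta$ and $D=L^2\sum|c_{ijk}|$. Since $L^2\Delta=Q^{89/90}/P_3$ and $Q$
is large,
\[ 3D\eta<1,\qquad D\le Q,\qquad 2^{-h}\eta\le Q/P. \]
The conclusion of Lemma~\ref{chain} would thus put $\alpha$ in $\MM(Q)$. So
there is a divisor $t$ of $2^h$ such that $\|tq\alpha\|>4\Delta$ for all
integers $1\le q\le D$. In particular,
\begin{equation}\label{forcing}
|\xx|,|\yy|\le L\ \text{ and }\ \|t\alpha\BB(\xx,\yy)\|\le4\Delta
\quad\Longrightarrow\quad\BB(\xx,\yy)=\0.
\end{equation}
Write $t=t_1t_2$ with $t_i\mid2^{h_i}$. Then $t_i=1$ if $2P_i<L$, and
$t_iL\le2P_i$ otherwise.

\emph{The count.} If $2P_2<L$, then $t=1$ and \eqref{forcing} gives $M=0$.
Suppose that $2P_2\ge L$. For $0<|\xx|\le L$, we apply Lemma~\ref{pigeon} to
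$\yy$ with step $t_2$, then \eqref{forcing} and Lemma~\ref{rank}. This gives
\begin{equation}\label{ycount}
\card\{\yy:|\yy|\le2P_2,\ \|t_1\alpha\BB(\xx,\yy)\|\le2\Delta\}\ll P_2^mL^{-7}.
\end{equation}
If $2P_1<L$, then $t_1=1$, and summing \eqref{ycount} over $0<|\xx|\le2P_1$
proves \eqref{goal}. If $2P_1\ge L$, we first apply Lemma~\ref{pigeon} to $\xx$
with step $t_1$, for each $\yy$:
\[ M\ll(P_1/L)^m\card\{(\xx,\yy):|\xx|\le L,\ |\yy|\le2P_2,\
\|t_1\alpha\BB(\xx,\yy)\|\le2\Delta\}. \]
Here there are $O(P_2^m)$ pairs with $\xx=\0$, and $O(P_2^mL^{m-7})$ others by
\eqref{ycount}. Again \eqref{goal} follows.
\end{proof}

\section{Second step}

We now evaluate, for a weight $w$, the sum
\[ N(w)=\sum_{(\xx,\yy,\zz)\in U_0}
w\Bigl(\frac{\xx}{P_1},\frac{\yy}{P_2},\frac{\zz}{P_3}\Bigr) \]
over the integer triples of $W$ that lie in $U_0$. The answer involves the Leray
measure $\omega_L$ on $W(\RR)$. Where $B_n\ne0$, it is given by
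\begin{equation}\label{leray}
\omega_L=\frac{d\xx\,d\yy\,dz_0\cdots dz_{n-1}}{|B_n(\xx,\yy)|},
\end{equation}
and similarly wherever another partial derivative of $F$ is nonzero. We regard
it as a measure on $\RR^{3m}$ carried by $W(\RR)$.

\subsection{The major arcs}

Writing $\xi=(\xx,\yy,\zz)$, we put, for coprime $a,q$ and real $\beta$,
\[ S_{a,q}=q^{-3m}\sum_{\xi\bmod q}e\Bigl(\frac aqF(\xi)\Bigr),\qquad
I(\beta)=\int_{\RR^{3m}}w(\xi)e(\beta F(\xi))\,d\xi. \]

\begin{lemma}\label{major}
For $1\le q\le P_1$,
\[ S\Bigl(\frac aq+\frac\beta P\Bigr)
=P^mS_{a,q}I(\beta)+O\Bigl(P^m\,\frac{q(1+|\beta|)}{P_1}\Bigr). \]
\end{lemma}

\begin{proof}
As $\xx\ne\0$ on $\KK$, Lemma~\ref{rank} lets us restore the terms with
$\BB(\xx,\yy)=\0$ at a cost of $O(P^mP_2^{-7})$. Split the sum into residue
classes modulo $q$. On each class $e(aF/q)$ is constant. What remains is
$P^mq^{-3m}$ times a Riemann sum for $I(\beta)$ of mesh at most $q/P_1$, and the
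integrand has gradient $O(1+|\beta|)$.
\end{proof}

\begin{lemma}\label{conv}
We have $S_{a,q}\ll q^{-3}$ and $I(\beta)\ll(1+|\beta|)^{-2}$. Moreover
$\int_\RR I(\beta)\,d\beta=\int w\,\omega_L$.
\end{lemma}

\begin{proof}
For the first bound, fix one weight with $I(0)>0$, take $q\ge2$, and let
$P_1=P_2=P_3\to\infty$. Eventually $a/q\notin\MM(q/2)$, so
Proposition~\ref{weyl} and Lemma~\ref{major} give $S_{a,q}I(0)\ll q^{-3}$.

Now let $w$ be any weight. Since $F$ has no critical point on $\KK$, a fixed
partition of unity lets us take $u=F(\xi)$ as one of the variables of
integration. This gives $I(\beta)=\int g(u)e(\beta u)\,du$, where $g$ is smooth
and supported in a fixed interval, $g,g''\ll1$, and $g(0)=\int w\,\omega_L$. Two
integrations by parts and Fourier inversion finish the proof.
\end{proof}

In particular, the singular series
\[ \Sing=\sum_{q\ge1}A(q),\qquad A(q)=\sum_{a\in(\ZZ/q\ZZ)^*}S_{a,q}\ll q^{-2},
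\]
converges absolutely.

\subsection{The circle method}

\begin{prop}\label{box}
For every weight $w$ and all $P_1,P_2,P_3\ge2$, with $P_*=\min_iP_i$,
\[ N(w)=\Sing P^n\int w\,\omega_L+O\bigl(P^nP_*^{-1/54}\bigr). \]
\end{prop}

\begin{proof}
By symmetry we may assume that $P_1\le P_2\le P_3$, so that $P\le P_3^3$. The
integral $\int_0^1S(\alpha)\,d\alpha$ differs from $N(w)$ only by terms with
$\BB'(\xx,\zz)=\0$ or $\BB''(\yy,\zz)=\0$. By Lemma~\ref{rank}, these contribute
$\ll P^mP_3^{-7}\le P^nP_3^{-4}$.

Put $Q=P_1^{1/6}$ and $Q_j=2^jQ$, and let $k$ be the largest index with
$Q_k\le P_3$. The complement of $\MM(Q)$ is the union of the sets
\[ \mathfrak m_j=\MM(Q_{j+1})\setminus\MM(Q_j)\quad(0\le j<k),\qquad
\mathfrak m_k=(\RR/\ZZ)\setminus\MM(Q_k). \]
Each $\mathfrak m_j$ has measure $O(Q_j^3/P)$; for $j=k$ this is because
$P\le8Q_k^3$. By Proposition~\ref{weyl}, these sets contribute
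$\ll P^n\sum_jQ_j^{-1/9}\ll P^nP_1^{-1/54}$.

The arcs that form $\MM(Q)$ are disjoint, since $2Q^3<P$. By Lemma~\ref{major}
they contribute
\[ P^n\sum_{q\le Q}A(q)\int_{-Q}^{Q}I(\beta)\,d\beta+O(P^nQ^5/P_1). \]
The error term is $O(P^n/Q)$. By Lemma~\ref{conv}, so is the cost of completing
the sum and the integral.
\end{proof}

\section{Third step}

For $T\ge1$, let $N_U(T)$ be the number of integer triples, primitive or not,
that lie in $U$ and in the region
\[ \mathcal R=\{|\xx|,|\yy|,|\zz|\ge1,\ |\xx||\yy||\zz|\le T\}\subset\RR^{3m}.
\]
We shall compare $N_U(T)$ with $\Sing\,\omega_L(\mathcal R)$.

By \eqref{leray}, dilating $\xx,\yy,\zz$ by $r_1,r_2,r_3>0$ multiplies
$\omega_L$ by $(r_1r_2r_3)^n$. Summing over dyadic dilates of $\KK$, we see that
\[ J=\omega_L\{|\xx|,|\yy|,|\zz|\le1\} \]
is finite. The set $|\xx|\le r_1$, $|\yy|\le r_2$, $|\zz|\le r_3$ then has
measure $J(r_1r_2r_3)^n$. So the image of $\omega_L$ under
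$\xi\mapsto(|\xx|,|\yy|,|\zz|)$ is
\begin{equation}\label{radial}
n^3J\,(r_1r_2r_3)^{n-1}\,dr_1\,dr_2\,dr_3.
\end{equation}

Fix a trihomogeneous form $G$ with integer coefficients that vanishes on
$V\setminus U$ but not on all of $V$.

\begin{lemma}\label{sublevel}
There is $\kappa\in(0,1]$ such that
$\omega_L\{\xi\in\KK:|G(\xi)|\le\varepsilon\}\ll\varepsilon^\kappa$ for all
$\varepsilon>0$.
\end{lemma}

\begin{proof}
By compactness it is enough to work near a zero of $G$ in $W(\RR)$. As $W$ is
smooth and geometrically irreducible, $G$ does not vanish identically there. By
the Weierstrass preparation theorem, in suitable analytic coordinates $G$ is a
unit times a monic polynomial, of degree $d$ say, in the first coordinate. Fix
the other coordinates. Then $|G|\le\varepsilon$ forces the first to lie within
$O(\varepsilon^{1/d})$ of one of the $d$ complex roots.
\end{proof}

For $P_1,P_2,P_3\in\{2,4,8,\dots\}$, let $\mathcal C$ be the cell of
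$\mathcal R$ on which
\[ P_1/2\le|\xx|<P_1,\qquad P_2/2\le|\yy|<P_2,\qquad P_3/2\le|\zz|<P_3. \]

\begin{lemma}\label{cell}
There is $\delta>0$ such that, uniformly in $T$ and the $P_i$, the number of
integer triples of $\mathcal C$ that lie in $U$ is
$\Sing\,\omega_L(\mathcal C)+O(P^nP_*^{-\delta})$.
\end{lemma}

\begin{proof}
Dividing $\xx,\yy,\zz$ by $P_1,P_2,P_3$ maps $\mathcal C$ onto
\[ E=\{\tfrac12\le|\xx|,|\yy|,|\zz|<1,\ |\xx||\yy||\zz|\le T/P\}, \]
and $\omega_L(\mathcal C)=P^n\omega_L(E)$. Put $E'=E\cap\{G\ne0\}$ and let
$0<\varepsilon\le\frac18$. Let $E^+$ be the set of points within $\varepsilon$
of $E$, and $E^-$ the set of points farther than $\varepsilon$ from the
complement of $E'$. Convolving their indicator functions with a standard
mollifier of radius $\varepsilon$ gives smooth functions with
\[ 0\le w^-\le\mathbf 1_{E'}\le\mathbf 1_E\le w^+\le1. \]
Each is $O(\varepsilon^{-40})$ times a weight. Since
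$V\cap\{G\ne0\}\subset U\subset U_0$, the number we want lies between $N(w^-)$
and $N(w^+)$.

A point where $w^+\ne w^-$ belongs to $\KK$ and is within $2\varepsilon$ of the
boundary of $E$ or of a zero of $G$. In the first case, one of
$|\xx|,|\yy|,|\zz|$ is within $O(\varepsilon)$ of $\frac12$ or $1$, or their
product is within $O(\varepsilon)$ of $T/P$. Such points have measure
$O(\varepsilon)$ by \eqref{radial}. In the second case $G\ll\varepsilon$, and
Lemma~\ref{sublevel} applies. Proposition~\ref{box} therefore gives
\[ N(w^\pm)=\Sing P^n\omega_L(E)
+O\bigl(P^n(\varepsilon^\kappa+\varepsilon^{-40}P_*^{-1/54})\bigr). \]
It remains to take $\varepsilon=\frac18P_*^{-\gamma}$ with a small fixed
$\gamma>0$.
\end{proof}

\begin{prop}\label{affine}
For $T\ge1$,
\[ N_U(T)=\tfrac12n^2\,\Sing J\,T^n(\log T)^2+O(T^n\log2T). \]
\end{prop}

\begin{proof}
The cells with $P\le8T$ partition $\mathcal R$. At most $3\ell$ of them have
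$P=2^\ell$ and $P_*=2^i$. So the errors in Lemma~\ref{cell} add up to
\[ \ll\sum_{2^\ell\le8T}\ell\,2^{n\ell}\sum_{i\ge1}2^{-\delta i}\ll T^n\log2T.
\]
The main terms add up to $\Sing\,\omega_L(\mathcal R)$, and by \eqref{radial}
\[ \omega_L(\mathcal R)=n^3J\int_1^Tr^{n-1}\frac{(\log r)^2}{2}\,dr
=\tfrac12n^2J\,T^n(\log T)^2+O(T^n\log2T). \qedhere \]
\end{proof}

\section{Conclusion and interpretation of the constants}

Each rational point is represented by eight triples of primitive vectors. With
$T=B^{1/n}$ and $d=d_1d_2d_3$, M\"obius inversion thus gives
\[ \mathcal N_U(B)=\frac18\sum_{d_1d_2d_3\le T}\mu(d_1)\mu(d_2)\mu(d_3)\,
N_U(T/d). \]
We insert Proposition~\ref{affine} and use
$(\log(T/d))^2=(\log T)^2+O(\log T\log d)$. The series
$\sum_{d_1,d_2,d_3}d^{-n}\log2d$ converges, and its terms with $d>T$ contribute
$O(1/T)$. This proves the following.

\begin{prop}\label{final}
For $B\ge2$,
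\[ \mathcal N_U(B)=\frac{\Sing J}{16\,\zeta(n)^3}\,B(\log B)^2+O(B\log B). \]
\end{prop}

It remains to recognise the constant. Let $\nu$ be a place of $\QQ$. Formula
\eqref{leray}, read with $|\cdot|_\nu$, defines a measure $\omega_{L,\nu}$ on
$W(\QQ_\nu)$. On the chart $x_0=y_0=z_0=1$, $B_n\ne0$ of $V(\QQ_\nu)$, Peyre's
local measure for our height is
\[ \omega_\nu=\frac{dx_1\cdots dx_n\,dy_1\cdots dy_n\,dz_1\cdots dz_{n-1}}
{(|\xx|_\nu|\yy|_\nu|\zz|_\nu)^n\,|B_n(\xx,\yy)|_\nu}, \]
and likewise on the other charts. Put
\[ \tau_\infty=\omega_\infty(V(\RR)),\qquad
\tau_p=(1-1/p)^3\,\omega_p(V(\QQ_p)). \]
Above this chart, take as coordinates on $W$ the numbers $x_0,y_0,z_0$ and the
ratios $x_i/x_0$, $y_j/y_0$, $z_k/z_0$ $(k<n)$. The Jacobian is
$x_0^ny_0^nz_0^{n-1}$, and $B_n$ acquires a factor $x_0y_0$. Hence
\begin{equation}\label{fibre}
\omega_{L,\nu}=(|\xx|_\nu|\yy|_\nu|\zz|_\nu)^n\,
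\frac{dx_0\,dy_0\,dz_0}{|x_0y_0z_0|_\nu}\;\omega_\nu.
\end{equation}

\subsection{Study of the integral $J$}

\begin{lemma}\label{real}
We have $J=8\tau_\infty/n^3$.
\end{lemma}

\begin{proof}
On a fibre of $W\to V$, the norm $|\xx|$ is a constant multiple of $|x_0|$. So
the integral of $|\xx|^n\,dx_0/|x_0|$ over $|\xx|\le1$ is $2/n$. The same holds
for $\yy$ and $\zz$, and we conclude by \eqref{fibre}.
\end{proof}

\subsection{Study of the series $\Sing$}

\begin{lemma}\label{padic}
We have $\Sing=\zeta(n)^3\prod_p\tau_p$.
\end{lemma}

\begin{proof}
The function $A(q)$ is multiplicative by the Chinese remainder theorem. So
$\Sing=\prod_p\sigma_p$, where, by orthogonality,
\[ \sigma_p=\lim_{k\to\infty}\sum_{j=0}^kA(p^j)
=\lim_{k\to\infty}p^k\Vol\{\xi\in\ZZ_p^{3m}:|F(\xi)|_p\le p^{-k}\}. \]
Let $\Omega$ be the compact open set $|\xx|_p=|\yy|_p=|\zz|_p=1$, and for
$k\in\ZZ$ put
\[ f(k)=p^k\Vol\{\xi\in\Omega:|F(\xi)|_p\le p^{-k}\}. \]
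As $F$ has no critical point on $\Omega$, we may use it as a local coordinate.
This shows that $f(k)\to\omega_{L,p}(\Omega\cap W)$ as $k\to\infty$, and the
limit is $\tau_p$ by \eqref{fibre}. Also $f(k)\le1$ for $k\le0$, so $f$ is
bounded. Now sort $\xi\in\ZZ_p^{3m}$ by the valuations $i_1,i_2,i_3$ of
$\xx,\yy,\zz$. Dominated convergence gives
\[ \sigma_p=\lim_{k\to\infty}\sum_{i_1,i_2,i_3\ge0}p^{-n(i_1+i_2+i_3)}
f(k-i_1-i_2-i_3)=(1-p^{-n})^{-3}\tau_p. \qedhere \]
\end{proof}

\subsection{Conclusion}

By the Lefschetz theorem, $\Pic(\overline V)$ is freely generated by the three
hyperplane classes. The Galois action is trivial, so
$\beta(V)=\card H^1(\QQ,\Pic(\overline V))=1$, and the convergence factors of
the Tamagawa measure are the $(1-1/p)^3$ used above. The variety $V$ is covered
by lines in each of the three directions, so the effective cone is the positive
octant. The anticanonical class is $(n,n,n)$, whence
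\[ \alpha(V)=\frac1{2!}\int_{[0,\infty)^3}e^{-n(u_1+u_2+u_3)}\,du_1\,du_2\,du_3
=\frac1{2n^3}. \]
Finally, $V$ is smooth and rational over $\QQ$, so its rational points are dense
in its adelic points. Peyre's constant is therefore
\[ C(V)=\alpha(V)\beta(V)\,\tau_\infty\prod_p\tau_p
=\frac1{2n^3}\cdot\frac{n^3J}8\cdot\frac{\Sing}{\zeta(n)^3}, \]
by Lemmas~\ref{real} and~\ref{padic}. This is the constant of
Proposition~\ref{final}, and Theorem~\ref{main} is proved.

\end{document}
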